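# The exponent six in the multivariate Fejér–Riesz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trigonometric polynomial of degree $n$ on the bicircle with $0<\delta\le f\le1$ is a sum of hermitian squares of degree $O(n\delta^{-1/6}\log(2/\delta))$. The exponent $1/6$ is optimal, and the best previous exponent was $1/4$. For each fixed nonnegative polynomial in three variables the exponent $1/6$ also suffices, and it is again optimal. We deduce the corresponding rates for extending doubly Toeplitz matrices to measures and for the Schmüdgen hierarchy in dimensions two and three.

## 1. Introduction

Let $\Sigma_N$ be the closed convex cone of finite sums $\sum|p_j|^2$ on the torus $\mathbb T^d$, where the $p_j$ are polynomials of degree at most $N$ in each variable. Degrees of trigonometric polynomials are also measured in each variable. Let $N(f)$ be the least $N$ with $f\in\Sigma_N$.

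For $d=1$, the Fejér–Riesz theorem gives $N(f)=\deg f$ for all $f\ge0$. Dually, every positive Toeplitz matrix comes from a measure. Both statements fail for $d=2$. Geronimo and Woerdeman [GW1, GW2] characterized the bivariate polynomials that are a single stable square. They also parametrized positive doubly Toeplitz matrices and gave examples with no positive extension. We ask what holds for an *arbitrary* positive polynomial or doubly Toeplitz matrix.

### Known results

Every strictly positive $f$ has $N(f)<\infty$ [Sm, D]. For $d=2$, Scheiderer proved this for all $f\ge0$ [S2]; see [DKMV] for matrix coefficients. He also proved that $N(f)$ has no bound in terms of $\deg f$ alone [S1]. So the question is how $N(f)$ depends on $\delta=\min f/\max f$.

The kernel method gives $O(\delta^{-1/2})$ [FF, LS, BR]. In October 2026 this was improved in two papers.

* Zhao and Gan [ZG] obtained the order $\delta^{-1/4}$ on tori.
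* Taveira Blomenhofer et al. [B+] announced, with Lean certificates, the equivalent error bound $O(k^{-4})$ at degree $k$ for all Archimedean constraint sets with independent active gradients. It is attained by a fixed polynomial in four variables. In three variables their lower bound for the preordering is $k^{-6}$, attained by the Motzkin form.

To my knowledge, $1/4$ was the best available exponent in dimensions two and three.

### New results

**Theorem 1.** *There are absolute constants $C,c>0$ such that:*

*(a) If $f$ has degree at most $n$ on $\mathbb T^2$ and $0<\delta\le f\le1$, then*
$$N(f)\le C\,n\,\delta^{-1/6}\log(2/\delta).$$

*(b) For all $n\ge4$ and $\delta\le c$, some such $f$ has $N(f)\ge c\,n\,\delta^{-1/6}$.*

**Theorem 2.** *For each trigonometric polynomial $f\ge0$ on $\mathbb T^3$ there is $C_f$ such that*
$$N(f+\delta)\le C_f\,\delta^{-1/6}\log(2/\delta)\qquad(0<\delta\le1).$$
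*For some $f$, one has $N(f+\delta)\ge c\,\delta^{-1/6}$ for all small $\delta$.*

These theorems complete the table of worst-case exponents of $1/\delta$. The lower bounds in it are all proved in Section 6.

| | $d=1$ | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|---|
| all $f$ of bounded degree | 0 | **1/6** | 1/4 | 1/4 |
| $f+\delta$ with $f\ge0$ fixed | 0 | 0 | **1/6** | 1/4 |

The upper bounds extend beyond tori. Let
$$K=\{x\in\mathbb R^n: u_1,\dots,u_m\ge0,\ v_1=\dots=v_{n-d}=0\}$$
be compact and nonempty, with polynomial $u_i,v_j$. Assume that at each point of $K$ the gradients of the $v_j$ and of the vanishing $u_i$ are linearly independent. Let $\mathcal T_k$ consist of the sums $\sum_I\sigma_I\prod_{i\in I}u_i+\sum_jq_jv_j$ in which each $\sigma_I$ is a sum of squares and each term has degree at most $2k$.

**Theorem 3.** *Let $d\in\{2,3\}$ and let $f$ be a polynomial with $f\ge0$ on $K$. Then there is $C$ such that*
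$$f+C(\log k/k)^6\in\mathcal T_k\quad\text{for all large }k.$$
*If $d=2$, the constant and the threshold are uniform over $f$ of bounded degree and bounded coefficients.*

This covers cubes, balls, simplices and spheres of these dimensions. On $[-1,1]^3$ it matches the lower bound of [B+] up to the logarithm.

**Corollary 4.** *Fix $n\ge4$. Let $\varepsilon_N$ be the least $\varepsilon$ with the following property. For every positive semidefinite doubly Toeplitz matrix $(c_{\alpha-\beta})_{\alpha,\beta\in\{0,\dots,N\}^2}$ with $c_0=1$, some positive measure of mass $1+\varepsilon$ on $\mathbb T^2$ has moments $c_\alpha$ for $0<|\alpha|_\infty\le n$. Then, for large $N$,*
$$cN^{-6}\le\varepsilon_N\le C_n(\log N/N)^6.$$

I do not know whether the logarithms can be removed. The constants come partly from compactness arguments and are not explicit.

### Method and notation

Following the strategy of Fefferman and Phong [FP], we construct sums of squares locally and patch them together. We need error $O(h^6)$ on balls of radius $h$. In the plane this comes from a stable version of Hilbert's theorem on ternary quartics (Section 2). In three variables we transport planar certificates along curves given by resolution of singularities (Section 4).

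We write $A\lesssim B$ for $A=O(B)$. For a polynomial of bounded degree, $\|p\|$ is the largest modulus of a coefficient, and $p=O(\varepsilon)$ refers to this norm. A holomorphic map is *real* if it is real at real points. For $g\in\mathbb C^m$, put $g\cdot g=\sum g_j^2$.

## 2. Quartics on a strip

In this section $a_j,b_j,c_j,t_j$ denote coefficients of $x^j$.

**Proposition 5.** *There is an absolute constant $A$ with the following property. Suppose that*
$$H(x,Y)=Y^4+a(x)Y^2+b(x)Y+c(x)\ge0\quad\text{on }\mathbb R^2,$$
*with $\deg a\le3$, $\deg b\le4$, $\deg c\le6$. Let $\omega>0$ satisfy $\omega\ge c_6$. Then some polynomial $t$ of degree at most $4$ satisfies*
$$H(x,Y)+A\omega\ge(Y^2-t(x))^2\qquad(|x|\le1,\ Y\in\mathbb R).$$

The point is that $A$ does not depend on the size of the other coefficients. The proof combines Chebyshev alternation with the cubic resolvent, which also underlies the proof of Hilbert's theorem in [PS].

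### The resolvent

Let $Y^4+aY^2+bY+c$ be positive on $\mathbb R$, with roots $u\pm iv$ and $-u\pm iv'$, where $v,v'>0$. Subtracting $(Y^2-t)^2$ leaves the quadratic $(a+2t)Y^2+bY+c-t^2$. Put
$$R=4(a+2t)(c-t^2)-b^2,\qquad W=3t^2+at-c,\qquad V=6t+a.$$
Then
$$R(t+p)=R-8Wp-4Vp^2-8p^3,\qquad W(t+p)=W+Vp+3p^2.\tag{1}$$

The quartic equals $(Y^2-u^2\mp vv')^2+(v(Y+u)\pm v'(Y-u))^2$. This gives two roots of $R$, and the sum of all three is $-a/2$. So the roots are
$$\tau_0=-u^2-\tfrac12(v^2+v'^2)\ \le\ \tau_1=u^2-vv'\ <\ \tau_2=u^2+vv'.$$

*The quadratic is nonnegative exactly when $\tau_1\le t\le\tau_2$.* Indeed, the admissible $t$ form an interval containing $\tau_1$ and $\tau_2$, by concavity. Just outside $[\tau_1,\tau_2]$ we have $R<0$, except to the left of $\tau_1$ when $\tau_0=\tau_1$, and there $a+2t<0$.

The spread $S=\tau_2-\tau_0=2u^2+\frac12(v+v')^2$ satisfies
$$|a|\lesssim S,\qquad |b|\lesssim S^{3/2},\qquad c\le4S^2.\tag{2}$$
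Conversely, $|\tau_i|\lesssim|a|+|b|^{2/3}+c^{1/2}$. Since $W=-R'/8$ and $V=2\sum(t-\tau_i)$,
$$t>\tau_2\quad\Longrightarrow\quad R<0,\quad W>0,\quad V\ge2S\ge\sqrt c.\tag{3}$$
Also $W\le0$ at $\tau_1$ and $W>0$ at $\tau_2$.

### Proof of Proposition 5

Adding $\omega$ to $H$, we may assume $H>0$. Replacing $(H,\omega)$ by $(s^{-4}H(x,sY),s^{-4}\omega)$ for a suitable $s$, we may assume
$$\max(\|a\|,\|b\|,\|c\|)=1.\tag{4}$$
Put $\varepsilon=\sqrt\omega$ and let $B$ be a large absolute constant. If $\varepsilon\ge1/B$, a constant $t$ with $a+2t\ge1$ on $[-1,1]$ works, with $A=O(B^2)$.

So let $\varepsilon<1/B$ and $\mu=B\varepsilon^2$. Suppose that no suitable $t$ exists for $H+\mu$. We derive a contradiction. Implied constants below do not depend on $B$.

Evaluating $H\ge0$ at $\pm z/\varepsilon$ for unit vectors $z$ bounds its quintic part:
$$a_3,\ b_4,\ c_5=O(\varepsilon),\qquad 0\le c_6\le\varepsilon^2.\tag{5}$$
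From now on $R,W,V$ and the continuous functions $\tau_i(x)$ refer to $H+\mu$. By (5), $|\tau_i(x)|\lesssim\varepsilon|x|^3$ for sufficiently large $|x|$.

For a polynomial $t$, write $R[t](x)=R(x,t(x))$, and similarly $W[t]$ and $V[t]$. Call $x$ *high* if $t(x)>\tau_2(x)$ and *low* if $t(x)<\tau_1(x)$. Between a high point and a low point, $R[t]$ has two distinct zeros and $W[t]$ has a zero.

Choose $t$ of degree at most $4$ minimizing $\max_{|x|\le1}\max(t-\tau_2,\tau_1-t)$. The minimum is positive and $O(1)$, so $t=O(1)$. There are points $x_1<\dots<x_6$ in $[-1,1]$ that are alternately low and high. Otherwise, adding a small polynomial with at most four suitably placed zeros would reduce the maximum. Reflecting $x$ if necessary, assume that $x_1$ is low. Put $\kappa=t_4$.

**Step 1: $\kappa>0$.** The polynomial $R[t]$ has ten distinct zeros in $(x_1,x_6)$ and is negative at $x_6$. If $\kappa=0$, its degree is at most $9$, which is impossible. So it has degree $12$ and leading coefficient $-8\kappa^3$.

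If $\kappa<0$, large $x$ are low, which gives two more zeros to the right of $x_6$. These twelve zeros are then simple and there are no others. So $R[t]<0$ near $+\infty$, contradicting $-8\kappa^3>0$.

**Step 2: the cubic coefficient.** For $i=1,\dots,4$, choose a zero $w_i\in(x_i,x_{i+1})$ of $W[t]$, and put $\Pi=\prod(x-w_i)$. Then $\Pi$ is positive at $x_1,x_3,x_5$ and negative at $x_2,x_4$. So subtracting a positive multiple of $\Pi$ from $t$ preserves the pattern low, high, low, high, low at these points.

In particular, the polynomial $t^0=t-\kappa\Pi$ of degree at most $3$ has this pattern. If $|t^0_3|$ exceeded a large multiple of $\varepsilon$, then $t^0$ would be high near $+\infty$ or near $-\infty$. The nonzero polynomial $R[t^0]$ would then have ten zeros and degree at most $9$. Hence $t_3^0=O(\varepsilon)$ and $t_3=O(\kappa+\varepsilon)$.

**Step 3: a lower bound for $\kappa$.** Since $t$ is high near $-\infty$, the last two zeros of $R[t]$ lie to the left of $x_1$. The sum of all twelve zeros is $-(3t_3+a_3/2)/\kappa$. So these two are $O(1+\varepsilon/\kappa)$, and
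$$\|R[t]\|\lesssim\kappa(\kappa+\varepsilon)^2.\tag{6}$$

The admissible intervals for $H$ lie inside those for $H+\mu$. So the six points alternate for $H$ too, and (6) also holds for the resolvent of $H$. The two resolvents differ by $4\mu(a+2t)$, whose $x^4$ coefficient is $8\mu\kappa$. Thus $\mu\lesssim(\kappa+\varepsilon)^2$. For large $B$ this gives
$$\kappa\ge2\varepsilon,\qquad \varepsilon/\kappa\lesssim B^{-1/2}.\tag{7}$$

**Step 4: an approximate double root.** Put $t^*=t-(\kappa-\varepsilon)\Pi=t^0+\varepsilon\Pi$. It has the same five-point pattern, with $t_4^*=\varepsilon$ and $t_3^*=O(\varepsilon)$.

Let $w$ be the $x^4$ coefficient of $W[t^*]$. By (5), its higher coefficients are $O(\varepsilon)$. It vanishes at each $w_i$, because $t^*(w_i)=t(w_i)$. Long division gives
$$W[t^*]=\Pi\cdot(w+O(\varepsilon)).$$

Now expand $R[t^*]$ in the small coefficients $a_3,b_4,c_5,c_6,t_3^*,t_4^*$. Terms containing none of them have degree at most $6$. Terms containing $c_6$, or two small factors, are $O(\varepsilon^2)$. The remaining terms have degree at most $7$, except those linear in $t_4^*$, which have degree at most $8$. By (1), the $x^8$ coefficient is therefore $-8\varepsilon w+O(\varepsilon^2)$, and all higher coefficients are $O(\varepsilon^2)$. Hence
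$$R[t^*]=\Pi_8\cdot(-8\varepsilon w+O(\varepsilon^2)),$$
where $\Pi_8$ is monic of degree $8$, with two zeros in each $(x_i,x_{i+1})$, $i\le4$.

At the high point $x_2$ we have $\Pi<0$, $\Pi_8>0$, $W[t^*]>0$ and $R[t^*]<0$. The two factorizations then bound $w$ from above and below, so $w=O(\varepsilon)$. Thus
$$W[t^*]=\Pi\cdot O(\varepsilon),\qquad R[t^*]=O(\varepsilon^2).\tag{8}$$

**Step 5: an upper bound for $\kappa$.** At $x_2$ we have $t^*=t+(\kappa-\varepsilon)|\Pi|$. By (1), (3) and (8),
$$\sqrt\mu\,(\kappa-\varepsilon)|\Pi(x_2)|\le W[t^*](x_2)\lesssim\varepsilon|\Pi(x_2)|.$$
Hence $\kappa\lesssim B^{-1/2}$.

**Step 6: contradiction.** Apply (1) at $t^*$ with $p=(\kappa-\varepsilon)\Pi$. By (6) and (8), $\kappa^2\|V[t^*]\Pi^2\|\lesssim\kappa^3+\varepsilon\kappa$. Since $\Pi$ is monic with bounded coefficients,
$$\|V[t^*]\|\lesssim\kappa+\varepsilon/\kappa\lesssim B^{-1/2}.$$
The three numbers $\tau_i-t^*$ are the roots of $8p^3+4V[t^*]p^2+8W[t^*]p-R[t^*]$. As $\varepsilon<1/B$, they are all $O(B^{-1/2})$ on $[-1,1]$. So $S\lesssim B^{-1/2}$ there. For large $B$, (2) contradicts (4). ∎

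## 3. Local certificates in the plane

Let $\mathcal P$ be the set of $P\in\mathbb R[x,y]$ with $\deg P\le5$ and $P+(1+x^2+y^2)^3\ge0$ on $\mathbb R^2$.

For use in three variables, we allow a parameter. Let $p_k$ be a sequence in a semialgebraic set $X\subset\mathbb R^L$. A *slow deformation in $X$* is a sequence of holomorphic maps $p_k(\zeta)$, $|\zeta|<1$, such that:

* $p_k(0)=p_k$, and $p_k(\zeta)\in X$ for real $\zeta$;
* each coordinate satisfies $p_{k,i}(\zeta)=p_{k,i}\,(1+o(1))$ as $k\to\infty$, uniformly in $\zeta$.

Polynomial identities valid on $X$ remain valid for complex $\zeta$.

**Proposition 6.** *Let $P_k\in\mathcal P$ and $\lambda_k=1+\|P_k\|$. After passing to a subsequence, one can append coordinates to the coefficient vectors of the $P_k$ to get points $p_k$ of a fixed semialgebraic set $X$ with the following property.*

*For any slow deformation in $X$, let $P_k(x,y;\zeta)$ be the deformed polynomial. Then there are $r>0$ and, for large $k$, real holomorphic maps $g_k$ on $\{|x|,|y|,|\zeta|<r\}$ such that $|g_k|^2=O(\lambda_k)$ and, at real points, $P_k-g_k\cdot g_k=O(1)$.*

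**Proof.** We drop the index $k$. If $\lambda$ is bounded, take $g=0$. Otherwise assume $\lambda\to\infty$ and $P/\lambda\to Q\ne0$. Then $Q\ge0$, so $\deg Q\in\{0,2,4\}$. Under any slow deformation, $P/\lambda\to Q$ uniformly in $\zeta$.

**Case 1: $Q(0)>0$.** Take $g=\sqrt P$.

**Case 2: $Q(0)=0$ and $\deg Q=2$.** Then $Q$ is a quadratic form. After a fixed rotation, its $y^2$ coefficient $\beta$ is positive. Put $F=P+(1+x^2+y^2)^3+\gamma$, with $\gamma\in[0,1]$ chosen so that $F(0,y)$ has simple roots. The discriminant $\Delta(x)$ of $F$ with respect to $y$ is then not identically zero.

Along a subsequence, $\Delta$ has constant degree, and each of its roots $r_i$ either tends to $0$ or stays away from $0$. Append $\gamma$, the leading coefficient of $\Delta$, and the real and imaginary parts of the $r_i$. Let $X$ express $F\ge0$ and the factorization of $\Delta$. Under a slow deformation the roots become holomorphic functions $r_i(\zeta)=r_i(1+o(1))$.

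Fix a small $r$. By Rouché's theorem, for $|x|\le r$ the function $F$ has exactly two zeros in $|y|<1$. Weierstrass preparation gives
$$F=\lambda U\cdot\big((y-\varphi(x,\zeta))^2+\eta(x,\zeta)\big).$$
Here $U,\varphi,\eta$ are real, holomorphic and bounded, $U\to\beta$ uniformly, and $\eta\ge0$ at real points.

Every zero of $\eta$ is a zero of $\Delta$. Hence $\eta=\eta_0\prod(x-r_i(\zeta))^{m_i}$, where $\eta_0$ has no zeros and the product runs over distinct functions $r_i$ tending to $0$. The maximum principle on $|x|\le r$ bounds $\eta_0$.

Write $E^*(z)=\overline{E(\bar z)}$. Since $\eta$ is real, $r_i$ and $r_i^*$ have equal multiplicities. Since $\eta\ge0$, the multiplicity is even when $r_i=r_i^*$. So the product equals $EE^*=E_1^2+E_2^2$ with $E_1,E_2$ real, holomorphic and bounded, and $\eta_0>0$ at real points. Take
$$g=\sqrt{\lambda U}\,\big(y-\varphi,\ \sqrt{\eta_0}\,E_1,\ \sqrt{\eta_0}\,E_2\big).$$

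**Case 3: $\deg Q=4$.** After a fixed rotation, the $y^4$ coefficient of $P$ is positive and comparable to $\lambda$. Call it $\varepsilon^{-2}$, and put $p=\varepsilon^2P$, with homogeneous parts $p^{(j)}$. As in (5), $p^{(5)}=O(\varepsilon)$.

Dividing $p^{(5)}$ by $p^{(4)}$ gives a linear form $\ell=O(\varepsilon)$ such that $p^{(5)}-\ell p^{(4)}$ has degree at most $3$ in $y$. Thus
$$(1-\ell)p+\ell p^{(5)}=\gamma\,\big(y^4+4\varphi(x)y^3+\text{lower powers of }y\big).$$
This polynomial has degree at most $5$, and $\gamma=1+O(\varepsilon)$ is a constant. The polynomial $\varphi=O(1)$ has degree at most $2$, with $x^2$ coefficient $O(\varepsilon)$.

Substitute $y=Y-\varphi(x)$. The $Y^3$ term disappears, and terms of total degree $j\ge4$ have coefficients $O(\varepsilon^{j-4})$. Separating those of degree at least $6$ gives
$$(1-\ell)p=\gamma H_0+\varepsilon^2e,\qquad H_0=Y^4+a(x)Y^2+b(x)Y+c(x).\tag{9}$$
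Here $H_0=O(1)$ has degree at most $5$ and quintic part $O(\varepsilon)$. The polynomial $e=O(1)$ has bounded degree, and $|e|\lesssim1+x^6+Y^6$ when $|x|,|Y|\le1/\varepsilon$.

We claim that $H_0\ge-C\varepsilon^2(1+x^6)$ on $\mathbb R^2$. Let $c_*$ be a small constant.

* If $|x|\le c_*/\varepsilon$, the minimum over $Y$ is attained at $|Y|\lesssim1+|x|$. There $|y|\lesssim1+|x|$ and $|\ell|\le1$. The claim follows from (9) and $P\in\mathcal P$.
* If $|x|\ge c_*/\varepsilon$, then $|a|\lesssim\varepsilon|x|^3$, $|b|\lesssim\varepsilon x^4$ and $|c|\lesssim\varepsilon|x|^5$. So $-H_0\lesssim a^2+|b|^{4/3}+|c|\lesssim\varepsilon^2x^6$.

Apply Proposition 5 to $H_0+C\varepsilon^2(1+x^6)$ with $\omega=C\varepsilon^2$. It gives
$$H_0=(Y^2-t(x))^2+(Y,1)M(x)(Y,1)^T+O(\varepsilon^2),$$
where $M$ is a $2\times2$ matrix polynomial of degree at most $8$, positive semidefinite on $[-1,1]$.

Factor $M(\cos\theta)$ by the matrix Fejér–Riesz theorem [GW2, §2] and average over $\pm\theta$. This gives $M=M_1^*M_1+(1-x^2)M_2^*M_2$ for real $x$, with matrix polynomials $M_1,M_2$ of degree at most $8$. Returning to $P$, we get a polynomial identity
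$$(1-\ell)P=G\cdot G+(1-x^2)\,G'\cdot G'+e',\qquad e'=O(1).\tag{10}$$
The real polynomial vectors $G,G'$ have bounded length, and all degrees are bounded. Restricting (10) to $[-\frac12,\frac12]^2$ shows that $G,G'=O(\sqrt\lambda)$.

Append the coefficients of $\ell,G,G',e'$, and let $X$ express (10). A slow deformation preserves (10) and all these bounds. Take $g=(1-\ell)^{-1/2}(G,\sqrt{1-x^2}\,G')$. ∎

**Corollary 7.** *There is an absolute $C$ such that every $P\in\mathcal P$ admits a real holomorphic $g$ on $\{|x|,|y|<1/C\}$ with $|g|^2\le C(1+\|P\|)$ and, at real points, $|P-g\cdot g|\le C$.*

**Proof.** Otherwise choose $P_k$ for which $C=k$ fails, and apply Proposition 6 with the constant deformation. ∎

**Definition.** A function $f$ defined near a compact set $Z\subset\mathbb R^\nu$ has *property (S)* on $Z$ if the following holds for some $C$. For all $a\in Z$ and $0<h\le1/C$, there is a real holomorphic $g$ on the polydisc of centre $a$ and radius $h/C$ with
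$$|g|\le C,\qquad |f-g\cdot g|\le Ch^6\ \text{ at real points.}$$

Property (S) is local. It is preserved by sums and by composition with real-analytic maps. It is also preserved by multiplication by $\chi^2$ for smooth real $\chi$: replace $\chi$ by its Taylor polynomial of degree $5$.

*Every nonnegative smooth function of two variables has (S).* Indeed, let $T_a(u)$ be the Taylor polynomial of degree $5$ of $f(a+u)$. For a large constant $M$, we have $T_a(u)+M|u|^6\ge0$ on $\mathbb R^2$. This follows from Taylor's theorem for small $u$, and from the boundedness of the coefficients for other $u$. So
$$P(u)=T_a(hu)/(Mh^6)\in\mathcal P,\qquad\|P\|\lesssim h^{-6},\tag{11}$$
and Corollary 7 applies. The constant depends only on $Z$, its neighbourhood, and a $C^6$ bound for $f$.

## 4. Local certificates in three variables

**Lemma 8.** *Let $f_4\ge0$ and $f_5$ be ternary forms of degrees $4$ and $5$, with $f_5^2\lesssim f_4$ on the unit sphere. Then there are quadratic forms $q_i$ and cubic forms $c_i$ with $f_4=\sum q_i^2$ and $f_5=2\sum q_ic_i$.*

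**Proof.** Assume $f_4\ne0$. Let $U$ be the space of quadratic forms $q$ with $q^2\lesssim f_4$. Subtract from $f_4$ small multiples of the squares of a basis of $U$, and apply Hilbert's theorem that nonnegative ternary quartics are sums of squares. This gives $f_4=\sum q_i^2$ with the $q_i$ spanning $U$. It remains to show that $f_5$ lies in the ideal $(U)$.

*Suppose $U=\mathbb Rq$.* If $q$ were semidefinite of rank at least $2$, then $U$ would also contain the square of a linear form. So $q$ is indefinite, or $\pm q$ is the square of a linear form. In both cases $|f_5|\lesssim|q|$ implies that $q$ divides $f_5$.

*Suppose $\dim U\ge2$ and $U$ has a common factor.* Then $U=\ell U'$, where $U'$ is a space of linear forms of dimension $2$ or $3$. We get $f_5=\ell f'$, with $f'$ vanishing at the common real zeros of $U'$. Hence $f'\in(U')$.

*Otherwise,* choose coprime $q,q'\in U$ and a real linear form $\ell$ that is nonzero at their common zeros in $\mathbb{CP}^2$. Two coprime binary quadratic forms generate all binary forms of degree at least $3$. Applying this three times modulo $\ell$ gives
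$$f_5\equiv\ell^3q''\pmod{(q,q')}$$
for a quadratic form $q''$. So $|\ell^3q''|\lesssim\sqrt{f_4}$ on the sphere. Since $\ell\ne0$ at the real zeros of $f_4$, it follows that $q''\in U$. ∎

**Lemma 9.** *Let $p_k$ be a sequence in a semialgebraic set $X\subset\mathbb R^L$, with $0\ne p_{k,1}\to0$. Along a subsequence there are holomorphic curves $p_k(\zeta)$ on a fixed disc about $0$, lying in $X$ for real $\zeta$, such that*
$$p_{k,1}(\zeta)=p_{k,1}(1+\zeta),\qquad|p_{k,i}(\zeta)-p_{k,i}|\le C|\zeta|\,|p_{k,i}|\quad\text{for all }i.$$

**Proof.** Let $Q_1,Q_2,\dots$ be the coordinate functions, followed by finitely many polynomials whose signs determine membership in $X$. Pass to a subsequence whose Zariski closure $Y$ over $\mathbb R$ is minimal. Then $Y$ is irreducible, and each proper closed subset contains only finitely many terms. Discard the $Q_i$ that vanish identically on $Y$.

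By Hironaka's theorem [H], the projective closure of $Y$ has a smooth projective resolution over $\mathbb R$ on which the zeros and poles of the $Q_i$ lie in a simple normal crossings divisor. For large $k$, the point $p_k$ lifts to a real point off this divisor. By compactness, assume that the lifts converge. In real-analytic coordinates $s$ centred at the limit,
$$Q_i=s^{\alpha_i}U_i(s),\qquad U_i(0)\ne0,$$
with integer exponent vectors $\alpha_i$. Since $Q_1(p_k)\to0$, some $\alpha_{1j}$ is nonzero.

Multiply the $j$th coordinate of the lift by $e^\xi$, where $|\xi|\le1$. This multiplies $Q_i$ by a holomorphic factor $e^{\alpha_{ij}\xi}(1+o(1))$, equal to $1$ at $\xi=0$. For real $\xi$ all signs are preserved, so the image curve stays in $X$. Set the factor of $Q_1$ equal to $1+\zeta$ and solve for $\xi$ on a fixed disc. The Schwarz lemma gives the estimate. ∎

**Proposition 10.** *Let $f\ge0$ be real-analytic and semialgebraic on an open subset of $\mathbb R^3$. Then $f$ has (S) on every compact subset.*

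**Proof.** Otherwise there are centres $a_k$ and scales $h_k\le1/k$ at which the definition fails with $C=k$. Translating and passing to a subsequence, assume $a_k\to0$. We construct certificates with a fixed constant along a further subsequence, which is a contradiction.

**Case 1: $|a_k|=O(h_k)$.** Consider the order of vanishing of $f$ at $0$, which is even.

* If it is $0$, use $\sqrt f$. If it is at least $6$, use $g=0$.
* If it is $2$, the splitting lemma gives analytic coordinates in which $f=z^2+f_0(x,y)$ with $f_0\ge0$. So $f$ has (S) near $0$ by Section 3.
* If it is $4$, the Taylor forms satisfy $f_4+f_5+M|x|^6\ge0$ on $\mathbb R^3$ for large $M$. Taking discriminants on lines through $0$ gives $f_5^2\le4Mf_4$ on the sphere. By Lemma 8, $f=\sum(q_i+c_i)^2+O(|x|^6)$, which suffices.

**Case 2: $|a_k|/h_k\to\infty$.** Assume that the third coordinate of $a_k$ has the largest modulus. Let $P_k\in\mathcal P$ be the polynomial (11) for the slice $(x,y)\mapsto f(a_k+(x,y,0))$ at scale $h_k$, with $M$ fixed. Take $p_k\in X$ from Proposition 6.

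The relation (11) between $a$, $h$ and the coefficients of $P$ is semialgebraic, because the derivatives of $f$ are. Apply Lemma 9 to $(a_k,h_k,p_k)$, with $a_{k,3}$ as the distinguished coordinate. For the semialgebraic set use this relation, the condition $p\in X$, and the condition that $a$ lies in a small fixed ball.

Replace $\zeta$ by $h_k\zeta/a_{k,3}$. Since $h_k/a_{k,3}\to0$, we get a slow deformation, with
$$a_3(\zeta)=a_{k,3}+h_k\zeta,\qquad|a(\zeta)-a_k|\lesssim h_k|\zeta|,\qquad h(\zeta)=h_k(1+o(1)).$$
Consider the map
$$\Phi(x,y,\zeta)=a(\zeta)+h(\zeta)(x,y,0).$$
Its third coordinate determines $\zeta$, and then the first two determine $x$ and $y$. So for a small fixed $c$, it has a real holomorphic inverse on the polydisc of centre $a_k$ and radius $ch_k$, with values in the domain of $g_k$. At real points, Taylor's theorem and Proposition 6 give
$$f\circ\Phi=Mh(\zeta)^6P_k(x,y;\zeta)+O(h_k^6)=Mh(\zeta)^6\,g_k\cdot g_k+O(h_k^6).$$
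The map $(\sqrt M\,h(\zeta)^3g_k)\circ\Phi^{-1}$ is bounded, because $\lambda_k\lesssim h_k^{-6}$. It is the required certificate. ∎

## 5. Patching and the upper bounds

**Lemma 11.** *Let $F:\mathbb T^\nu\to\mathbb R$, let $0<\rho,\eta\le\frac12$, and put $N_0=\rho^{-1}\log(1/\eta)$. Suppose that on every polydisc of radius $\rho$ with real centre, in angle coordinates, there is a real holomorphic $g$ with $|g|\lesssim1$ and $|F-g\cdot g|\lesssim\eta$ at real points.*

*Then every real trigonometric polynomial $f$ of degree $O(N_0)$ with $|f-F|\lesssim\eta$ satisfies $N(f+C\eta)\le CN_0$. Here $C$ depends only on $\nu$ and the implied constants.*

**Proof.** Put $r=\rho/4$. At a centre $a$, expand $g$ in the variables $\sin(\theta_i-a_i)$. Its Taylor coefficients are $O((2r)^{-|\alpha|})$. Truncate at degree $D=\lceil C_1\log(1/\eta)\rceil$, with $C_1$ large, to get a vector $G_a$ of real trigonometric polynomials. Then
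$$|G_a\cdot G_a-F|\lesssim\begin{cases}\eta&\text{if }|\theta-a|_\infty\le r,\\ \prod_i\max(1,|\theta_i-a_i|/r)^{2D}&\text{everywhere.}\end{cases}$$
One $g$ serves all sufficiently close centres, so $G_a$ can be chosen piecewise continuous in $a$.

Put $k=D+1$ and $l=\lceil8\pi/r\rceil$. Let $\psi$ be the probability density on $[-\pi,\pi]$ proportional to
$$\left(\frac{\sin(lt/2)}{l\sin(t/2)}\right)^{2k}.$$
It is a hermitian square of degree at most $kl$. The fraction is at least $\frac12$ for $|t|\le1/l$, and its modulus is at most $\pi/(l|t|)$. So $\psi(t)\le l\,16^{-k}(r/|t|)^{2k}$, and
$$\int_{r\le|t|\le\pi}\psi(t)\,(|t|/r)^{2D}\,dt\lesssim16^{-k}\le\eta.$$
Consequently
$$\sigma(\theta)=\int\prod_i\psi(\theta_i-a_i)\;G_a(\theta)\cdot G_a(\theta)\,da$$
satisfies $N(\sigma)\lesssim N_0$ and $|\sigma-F|\lesssim\eta$.

The remainder $e=f-\sigma$ has degree at most some $N_1\lesssim N_0$, and $\|e\|_\infty\lesssim\eta$. We absorb it by kernel inversion, as in [FF, BR]. Let $J$ be a product Jackson kernel whose order is a large multiple of $N_1$. It is a hermitian square of integral $1$. By Bernstein's inequality, $\|J*u-u\|_\infty\le\frac12\|u\|_\infty$ for all $u$ of degree at most $N_1$. Hence $e=J*u$ with $u$ real and $\|u\|_\infty\le2\|e\|_\infty$. Then
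$$e+2\|e\|_\infty=J*(u+2\|e\|_\infty)$$
is an integral of translates of $J$ with nonnegative weights, so it lies in $\Sigma_N$ with $N\lesssim N_0$. ∎

**Proof of Theorem 1(a).** By Bernstein's inequality, $u\mapsto f(u/n)-\delta$ is nonnegative with an absolute $C^6$ bound. So it has (S) with an absolute constant. Lemma 11 applies to $F=f-\delta$ with $\rho=h/(Cn)$ and $\eta=h^6$. It gives
$$N(f-\delta+C'h^6)\lesssim nh^{-1}\log(1/h).$$
Take $h$ to be a small multiple of $\delta^{1/6}$. ∎

**Proof of the upper bound in Theorem 2.** In the local coordinates $\sin(\theta_i-a_i)$, the function $f$ is analytic and semialgebraic. Apply Proposition 10 and Lemma 11, again with $h$ a small multiple of $\delta^{1/6}$. ∎

**Proof of Theorem 3.** Introduce slack variables $s_i$ and put
$$Z=\{(x,s):u_i(x)=s_i^2,\ v_j(x)=0\}\subset\mathbb R^\nu.$$
This set is compact, and its defining polynomials $\varphi_j$ have independent gradients on it. So $Z$ is a $d$-dimensional manifold with semialgebraic analytic charts. After scaling, assume $Z\subset(-1,1)^\nu$, with coordinates $z_i$.

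Let $\pi$ be the analytic nearest-point retraction from a neighbourhood of $Z$. Let $\chi$ be a smooth cutoff supported in that neighbourhood and equal to $1$ on $Z$. Put $F=\chi^2\,(f\circ\pi)$. By Section 3 if $d=2$, and by Proposition 10 if $d=3$, the function $F(\cos\theta_1,\dots,\cos\theta_\nu)$ has (S).

Since $F-f$ vanishes on $Z$, it equals $\sum q_j\varphi_j$ with smooth $q_j$. By Jackson's theorem, there are polynomials $\tilde q_j$ of degree $O(1/h)$ within $O(h^6)$ of the $q_j$ on the cube. Apply Lemma 11 to $\tilde f(\cos\theta)$, where $\tilde f=f+\sum\tilde q_j\varphi_j$. Averaging over the reflections $\theta_i\mapsto-\theta_i$ gives
$$\tilde f+Ch^6=\sum_I\sigma_I\prod_{i\in I}(1-z_i^2),$$
with sums of squares $\sigma_I$ of degree $O(h^{-1}\log(1/h))$.

Each $1-z_i^2$ is strictly positive on $Z$. By Schmüdgen's theorem [Sm], it is a fixed sum of squares modulo the $\varphi_j$. So $f+Ch^6$ is a sum of squares modulo the $\varphi_j$, with all terms of degree $O(h^{-1}\log(1/h))$.

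Replace $s_i^2$ by $u_i(x)$ throughout, and keep the part independent of $s$. A square $(\sum_Ip_I(x)\prod_{i\in I}s_i)^2$ contributes $\sum_Ip_I^2\prod_{i\in I}u_i$. Hence $f+Ch^6\in\mathcal T_k$ with $k\lesssim h^{-1}\log(1/h)$. Choosing $h$ to be a large multiple of $\log k/k$ gives the claim.

For $d=2$, the constant in (S) depends only on a $C^6$ bound, and the $q_j$ can be chosen linearly in $f$. This gives the uniformity. ∎

## 6. Lower bounds

Rescaling a nonnegative polynomial that is not a sum of squares is a standard obstruction; compare [S1, B+]. Here is the quantitative form we need.

**Lemma 12.** *Let $Q\ge0$ be a polynomial of degree $2m$ on $\mathbb R^d$ that is not a sum of squares. Put*
$$f_t(\theta)=t^{2m}Q(t^{-1}\sin\theta_1,\dots,t^{-1}\sin\theta_d).$$
*There is $c>0$ such that $N(f_t+ct^{2m})\ge c/t$ for $0<t\le c$.*

**Proof.** Separate $Q$ from the closed cone of sums of squares, and add a small multiple of a Gaussian integral. After scaling, this gives a functional $\Lambda$ on polynomials of degree at most $2m$ with $\Lambda(Q)<0$ and $\Lambda(p^2)\ge\|p\|^2$ for $\deg p\le m$. Extend $\Lambda$ to analytic germs at $0$ by Taylor truncation.

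Suppose $f_t+ct^{2m}=g\cdot g$, where $g$ is a vector of real trigonometric polynomials of degree at most $N$, and $1\le N<c/t$. Then $|g(\theta)|\lesssim(N^{-1}+|\theta|)^m$ on $\mathbb R^d$.

Let $\phi$ be a Schwartz function whose Fourier transform is $1$ on $[-1,1]^d$. Then $g=g*N^d\phi(N\,\cdot)$, so $|\partial^\alpha g(0)|\lesssim N^{|\alpha|-m}$ for $|\alpha|\le2m$. Thus the Taylor coefficients of $G(y)=t^{-m}g(ty)$ of orders $m+1,\dots,2m$ are $O(tN)$.

Let $\beta$ be the Euclidean norm of all the lower-order coefficients of $G$. Then
$$\Lambda(G\cdot G)\ge c_1\beta^2-C\beta tN\ge-C'(tN)^2\ge-C'c^2.$$
But $\Lambda(G\cdot G)=\Lambda(Q)+O(t^2+c)$. This is a contradiction for small $c$. ∎

The Motzkin form $x^4y^2+x^2y^4+z^6-3x^2y^2z^2$ and the Choi–Lam form $x^2y^2+y^2z^2+z^2x^2+w^4-4xyzw$ are nonnegative and are not sums of squares [R].

For a form, $f_t$ does not depend on $t$. This proves the lower bound in Theorem 2 and the lower bounds for $d\ge4$ in the table. Setting $w=1$ in the Choi–Lam form gives the uniform lower bound $\delta^{-1/4}$ for $d=3$. So the constant in Theorem 2 cannot be uniform over bounded $f$ of bounded degree.

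**Proof of Theorem 1(b).** Let $Q$ be the Motzkin form with $z=1$. Dividing $f_t+ct^6$ by a constant, with $t$ a suitable multiple of $\delta^{1/6}$, gives $f$ of degree $4$ with $\delta\le f\le1$ and $N(f)\gtrsim\delta^{-1/6}$.

Put $q=\lfloor n/4\rfloor$. In a representation $f(q\theta)=\sum|p_j|^2$, split each $p_j$ by the residues of its exponents modulo $q$, and average over translations by $2\pi\mathbb Z^2/q$. The cross terms vanish, which shows that $N(f(q\,\cdot))\ge qN(f)$. ∎

**Proof of Corollary 4.** The matrix defines a functional $L(z^\alpha)=c_\alpha$ that is nonnegative on $\Sigma_N$. For $f\ge0$ of degree at most $n$, Theorem 1(a) gives
$$L(f)\ge-C_n(\log N/N)^6\|f\|_\infty.$$
Also $\|f\|_\infty\le(2n+1)^2\hat f(0)$. So for some $\varepsilon\lesssim_n(\log N/N)^6$, the functional $f\mapsto L(f)+\varepsilon\hat f(0)$ is nonnegative on all such $f$. By the Riesz extension and representation theorems, it is given by a positive measure.

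Conversely, Theorem 1(b) gives $f\notin\Sigma_N$ of degree at most $4$ with $cN^{-6}\le f\le1$. Separation gives a functional $L$ that is nonnegative on $\Sigma_N$ with $L(f)<0$. Its Toeplitz matrix is positive semidefinite and nonzero, so we may normalize $L(1)=1$. Any measure $\mu$ as in the statement then satisfies
$$cN^{-6}\le\int f\,d\mu=L(f)+\varepsilon\hat f(0)\le\varepsilon.\qquad∎$$
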